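# Almost Convexity in the Eight Geometries: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Shapiro and Stein that the fundamental group of a closed geometric 3-manifold has an almost convex generating set exactly when the geometry is not Sol. All Nil manifolds are handled at once, by showing that geodesics with common endpoints in the Heisenberg group can be deformed into one another. No classification of geodesics or of base orbifolds is needed. One argument about abelian extensions of hyperbolic groups covers the other six almost convex geometries.

## Introduction.

Cannon [C] calls a group *almost convex* if nearby points on a sphere in its Cayley graph can always be joined by a short path that does not leave the ball. The property can depend on the generating set [T]. Among closed geometric 3-manifolds, the hyperbolic and Euclidean cases go back to [C], the Sol case to Cannon, Floyd, Grayson and Thurston [CFGT], and Nil manifolds fibering over the torus to Shapiro [Sh]. Shapiro and Stein [SS] settled what remained, and it is their theorem that we reprove.

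**Theorem 1.** *Let $M$ be a closed 3-manifold modelled on one of Thurston's eight geometries. Then $\pi_1(M)$ has a finite generating set for which it is almost convex if and only if the geometry is not Sol.*

The negative half is the theorem of [CFGT] that a discrete cocompact group of isometries of Sol is not almost convex for any finite generating set. As in [SS], we quote it. We prove the positive half for all seven other geometries, without assuming any previously known case.

The difficult geometry is Nil. The proof in [SS] builds on the description of word geodesics in [Sh] and goes through the seven possible base orbifolds, with a further enumeration of geodesics when the symmetry is hexagonal. Duchin and Shapiro [DS, Theorem 39] later proved that the integer Heisenberg group is almost convex for every generating set. They pass to a Carnot–Carathéodory metric by a theorem of Krat [K], and then argue case by case from the classification of geodesics in that metric.

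We take from [DS] the idea of passing to this metric. What is new is that we never compare geodesics with nearby endpoints. We show only that geodesics with the *same* endpoints form a connected family, using a straight-line homotopy in the plane. Compactness and the pigeonhole principle then give almost convexity. (Salo [Sa] notes a related fact: almost convexity is equivalent to connectedness of horoballs.) Our argument works for every norm on the plane, so we may choose one that has the symmetry of the given manifold.

Section 1 fixes notation and states the standard facts we use. Section 2 treats Nil. Section 3 obtains the remaining six geometries from the following theorem, which contains the results of [SS] on central extensions and on extensions with kernel $\mathbb Z$.

**Theorem 2.** *Let $1\to A\to G\to H\to 1$ be exact, with $A$ finitely generated abelian and $H$ word hyperbolic. If $G$ acts on $A$ through a finite group of automorphisms, then $G$ is almost convex for some finite generating set.*

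## 1. Background and definitions.

Generating sets are finite and closed under inversion. Given a generating set $\mathcal S$ of $G$, we write $\ell(w)$ for the length of a word, $|g|$ for the length of an element, $d_{\mathcal S}$ for the metric on the Cayley graph, and $B(n)$ for the closed ball of radius $n$ about $1$. We use the same symbol for a word and the element it represents.

The group $G$ is *almost convex* for $\mathcal S$ if there is a $K$ such that, whenever $|g|=|g'|=n$ and $d_{\mathcal S}(g,g')\le 2$, some edge path of length at most $K$ joins $g$ to $g'$ in $B(n)$. By [C], replacing $2$ with a larger constant gives the same property. The triangle inequality shows:

**(1)** If $|h|\le n-i$, $|h'|\le n-j$ and $d_{\mathcal S}(h,h')\le i+j$, with $i,j\ge0$, then every geodesic from $h$ to $h'$ lies in $B(n)$.

We need one fact about a word hyperbolic group with a fixed generating set:

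**(2)** There is an $L$ such that every word of length greater than $L$ representing $1$ has a subword $v$ with $\ell(v)\le L$ and $|v|\le \ell(v)-3$.

This is a case of the local-to-global principle for quasigeodesics [CDP, Chapter 3, Theorem 1.4]. That principle provides $L,\lambda,\epsilon$ such that, if all subwords $v$ of $w$ of length at most $L$ satisfy $\ell(v)\le |v|+2$, then $\ell(w)\le\lambda|w|+\epsilon$. Enlarging $L$ so that $L\ge\epsilon$ gives (2).

Finally, let $G$ be the fundamental group of a closed geometric 3-manifold. The following structure is standard [Sc, §4].

- For $S^3$, $S^2\times\mathbb R$ and $\mathbb H^3$, the group $G$ is word hyperbolic.
- For $E^3$, it has a normal subgroup $\mathbb Z^3$ of finite index.
- For $\mathbb H^2\times\mathbb R$ and $\widetilde{PSL_2\mathbb R}$, it has a normal subgroup $\mathbb Z$ whose quotient is the group of a compact hyperbolic 2-orbifold.
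- For Nil, it is a discrete cocompact subgroup of $\mathrm{Nil}\rtimes O(2)$. Its image $F$ in $O(2)$ is finite, and $G\cap\mathrm{Nil}$ projects onto an $F$-invariant lattice $\Lambda\subset\mathbb R^2$.

Here $\mathrm{Nil}=\mathbb R^2\times\mathbb R$, with identity $o=(0,0)$ and product
$$(v,z)(v',z')=\bigl(v+v',\ z+z'+\tfrac12\omega(v,v')\bigr),$$
where $\omega$ is the determinant. An element $f\in O(2)$ acts by $(v,z)\mapsto(fv,\ z\det f)$.

## 2. Nil manifold groups.

**Theorem 3.** *The fundamental group of a closed Nil manifold is almost convex for some finite generating set.*

We first recall the metric we will use. A *path* is a rectifiable path $\gamma$ in $\mathbb R^2$ starting at $0$. Its *area* is $\frac12\int\omega(\gamma,d\gamma)$. A path with endpoint $v$ and area $z$ *represents* $(v,z)$. Concatenation of paths corresponds to multiplication in Nil. In particular:

**(3)** Exchanging two consecutive subpaths, with displacements $a$ and $b$ in that order, changes the area by $-\omega(a,b)$.

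Fix a norm $\|\cdot\|$ on $\mathbb R^2$, and let $d(p,q)$ be the least length of a path representing $p^{-1}q$. The minimum exists by the Arzelà–Ascoli theorem, because area is continuous under uniform convergence of paths of bounded length. This is the left-invariant *Carnot–Carathéodory metric* of the norm. The initial segments of a shortest path represent the points of a geodesic.

A path of length $r$ represents a point $(v,z)$ with $\|v\|\le r$ and $z=O(r^2)$. Going around a square and then along a segment shows that
$$d\bigl(o,(v,z)\bigr)\le\|v\|+O\bigl(\sqrt{|z|}\bigr).\tag{4}$$
So $d$ induces the usual topology, and its closed balls are compact.

For $0\le s\le d(o,p)$, define the *slice*
$$\Sigma(p,s)=\{q:\ d(o,q)=s,\ \ d(q,p)=d(o,p)-s\}.$$
It consists of the points at distance $s$ from $o$ on geodesics from $o$ to $p$.

**Lemma 4.** *For every norm, every slice is connected.*

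*Proof.* Let $p=(v,z)\neq o$ and $r=d(o,p)$. Call a path *optimal* if it represents $p$ and has length $r$. It suffices to join any two optimal paths $\alpha,\beta$ by a continuous family of optimal paths, since the point at distance $s$ from $o$ on the corresponding geodesic then moves continuously.

We will parametrize $\alpha$ and $\beta$ so that each path
$$\gamma_t=(1-t)\alpha+t\beta,\qquad 0\le t\le1,$$
has area $z$. As $\gamma_t$ ends at $v$ and has length at most $r$, it is then optimal. We use linear coordinates $x,y$ with $\omega=dx\wedge dy$. In these coordinates a path ending at $v$ has area $\int x\,dy-\frac12x(v)y(v)$.

Suppose first that $r=\|v\|$. Choose $x$ with $x(v)=r$ and $|x|\le\|\cdot\|$, and parametrize by arclength. Then $x(\alpha(\tau))=\tau=x(\beta(\tau))$ for all $\tau$. The area of $\gamma_t$ is therefore affine in $t$, and so is constantly $z$.

Now suppose that $r>\|v\|$. The straight segment to $v$ has area $0$, so $z\ne0$, and by symmetry we may assume $z>0$. *No path to $v$ of length at most $r$ has area greater than $z$.* Otherwise, interpolating linearly between such a path and the segment, we would meet a path of area $z$ and length less than $r$. It follows from (3) that every optimal path $\gamma$ satisfies
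$$[\gamma(t_1),\gamma(t_2),\gamma(t_3)]\ge0\quad\text{for all } t_1<t_2<t_3,\tag{5}$$
where $[a,b,c]=\omega(b-a,c-b)$ is twice the signed area of the triangle $abc$.

If $v\ne0$, take $x=\omega(\cdot,v)$. Then $x\ge0$ on $\alpha$ and $\beta$, by (5). If $v=0$, take any $x$. Sliding the starting point around a loop deforms it through optimal paths, so we may again assume $x\ge0$ on $\alpha$ and $\beta$. In both cases $x(v)=0$, and area is $\int x\,dy$.

Condition (5) says that $\alpha$ is a convex arc. We need only the consequence that $x$ first weakly increases and then weakly decreases along $\alpha$. If this fails, there are times $0=t_1<t_2<t_3<t_4$ and a level $c>0$ such that $\varphi=x-c$ alternates strictly in sign at the points $p_i=\alpha(t_i)$. Like every affine function, $\varphi$ satisfies
$$[p_2,p_3,p_4]\varphi(p_1)-[p_1,p_3,p_4]\varphi(p_2)+[p_1,p_2,p_4]\varphi(p_3)-[p_1,p_2,p_3]\varphi(p_4)=0 .$$
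By (5) no two terms have opposite signs, so all four brackets vanish and the $p_i$ are collinear. Any other time $t$ with $\varphi(\alpha(t))\neq0$ can be exchanged for one of the $t_i$ so that the signs still alternate, and hence $\alpha(t)$ is on the same line. Since $c$ may be varied slightly, all of $\alpha$ is on that line. This contradicts $z>0$.

The same holds for $\beta$. We can therefore let the two paths rise together and fall together, one pausing whenever the other moves with $x$ constant, so that
$$x\circ\beta=\lambda\,(x\circ\alpha),$$
where $\lambda>0$ is the ratio of the two maxima. Then $\int (x\circ\alpha)\,d(y\circ\alpha)=z$ and $\int (x\circ\alpha)\,d(y\circ\beta)=z/\lambda$. So $\gamma_t$ has area
$$(1-t+t\lambda)(1-t+t/\lambda)\,z\ \ge\ z .$$
We saw that its area cannot exceed $z$, so equality holds. ∎

The last inequality is a form of the planar Brunn–Minkowski inequality, and matching one coordinate is a classical device in that subject. We now turn connectedness into almost convexity. Backing up along geodesics to absorb an additive error is the method of [SS, Lemma 4] and [DS].

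**Lemma 5.** *Let $G$ act cocompactly by isometries on $(\mathrm{Nil},d)$. If $\mathcal S$ is a generating set for which $|g|-d(o,go)$ is bounded, then $G$ is almost convex for $\mathcal S$.*

*Proof.* Choose an integer $C$ that bounds this difference in absolute value and also bounds the distance from any point to the orbit $Go$. Put $D=6C+1$.

Let $|g|=|g'|=n$ and $d_{\mathcal S}(g,g')\le2$. If $n\le D$, join $g$ to $g'$ through $1$. Otherwise go back $D$ steps along geodesic words, reaching elements $h,h'$ of length $n-D$. The points $ho$ and $h'o$ lie within $R=n-D+C$ of $o$. They are joined by a geodesic $\sigma$ of Nil of length at most $m=2D+2+C$. Pull $\sigma$ into the $R$-ball along all geodesics at once, by setting
$$Y_p=\Sigma\bigl(p,\min\{R,d(o,p)\}\bigr),\qquad Y=\bigcup_{p\in\sigma}Y_p .$$

The set $\{(p,q):p\in\sigma,\ q\in Y_p\}$ is compact, and by Lemma 4 it maps onto $\sigma$ with connected fibers. It is therefore connected, since a partition into two nonempty closed sets would induce such a partition of $\sigma$. So $Y$ is connected. Moreover $Y$ contains $ho$ and $h'o$, lies within $R$ of $o$, and lies within $2m$ of $ho$.

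Choose points $ho=y_0,y_1,\dots,y_k=h'o$ of $Y$ with $d(y_i,y_{i+1})\le1$. Choose elements $h=h_0,h_1,\dots,h_k=h'$ with $d(h_io,y_i)\le C$. Then
$$|h_i|\le n-(3C+1),\qquad d_{\mathcal S}(h_i,h_{i+1})\le3C+1,\qquad d_{\mathcal S}(h,h_i)\le 2m+2C .$$
Join consecutive $h_i$ by geodesics, which lie in $B(n)$ by (1), and add the $D$ steps at each end. We get an edge path from $g$ to $g'$ in $B(n)$ that stays within a distance $E$ of $g$, where $E$ depends only on $C$. We have no bound on $k$, but after its loops are deleted this path has no more vertices than $B(E)$ does. ∎

It remains to find the norm and the generating set. The estimate below is a version of Krat's theorem [K]. It has a short proof because we are free to choose the generators. The way area is corrected also appears in [SS, Lemma 8].

**Lemma 6.** *Let $G$ be the fundamental group of a closed Nil manifold. After conjugating $G$ in $\mathrm{Nil}\rtimes O(2)$, we can choose a norm and a generating set $\mathcal S$ so that $G$ preserves $d$ and $|g|-d(o,go)$ is bounded.*

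*Proof.* Let $F$ and $\Lambda$ be as in Section 1. Lift a basis $v_1,v_2$ of $\Lambda$ to elements $a_i=(v_i,z_i)$ of $G$. Conjugation by $(u,0)$ sends $(v,z)$ to $(v,z+\omega(u,v))$, so we may assume $z_1=z_2=0$. Then $a_1^ia_2^{2j}a_1^i=(2iv_1+2jv_2,\,0)$, so $G$ contains $2\Lambda\times\{0\}$.

For a positive integer $N$, let $V\subset2\Lambda$ be the union of the $F$-orbits of $\pm2Nv_1$ and $\pm2Nv_2$. Take the norm whose unit ball is the convex hull of $V$. It is $F$-invariant, so $G$ preserves $d$. Let
$$\mathcal S=\{g\ne1:\ d(o,go)\le1\}.$$
This set is finite. Changing $N$ only rescales $d$, so we can fix $N$ large enough that $\mathcal S$ generates $G$. The triangle inequality gives $d(o,go)\le|g|$.

For the reverse estimate, regard each $e\in V$ as the letter $(e,0)\in\mathcal S$, so that a word in $V$ is also a polygonal path. Let $go=(v,z)$ and $r=d(o,go)$. We may assume $r$ is large. Only finitely many elements of $G$ move $o$ by a bounded amount, so it is enough to find a word in $V$ of length at most $r+O(1)$ that represents a point within $O(1)$ of $(v,z)$.

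Let $n=\lceil r\rceil$, and let $\gamma:[0,n]\to\mathbb R^2$ be a shortest path representing $(v,z)$, with speed at most $1$. Write each increment $\gamma(k)-\gamma(k-1)$ as a convex combination of $V$, and sum. This gives $\gamma(k)=\sum_e u_e(k)\,e$, where the $u_e$ are nondecreasing, vanish at $0$, and satisfy $\sum_e u_e(k)=k$. The points
$$P_k=\sum_e\lfloor u_e(k)\rfloor\,e$$
lie within $O(1)$ of $\gamma(k)$. They are visited in order by a word $w$ of length at most $n$, with at most $\#V$ letters between consecutive points. The segments from $P_k$ to $\gamma(k)$ divide the signed area between $w$ and $\gamma$ among $n$ loops of bounded length. Hence
$$w^{-1}\cdot(v,z)=(v',\zeta),\qquad v'=O(1),\quad \zeta=O(r).$$

We remove $\zeta$ with $O(1)$ extra letters. Let $\rho=\max\|\gamma\|$. Then $z=O(\rho r)$, so (4) gives $r\le\rho+O(\sqrt{\rho r})$, and thus $r=O(\rho)$. Since $V$ spans the plane, there are $e\in V$ and a vertex $P$ of $w$ with $|\omega(e,P)|$ at least a fixed positive multiple of $r$. Choose an integer $j=O(1)$ such that $\zeta$ lies between $0$ and $j\omega(e,P)$.

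If $w=w_1w_2$ and $w_1$ ends at $Q$, then by (3) the word $e^jw_1e^{-j}w_2$ has the same endpoint as $w$, and its area is greater by $j\omega(e,Q)$. As $Q$ runs along $w$ from $0$ to $P$, this quantity changes in steps of size $O(1)$. At some vertex it therefore equals $\zeta+O(1)$, and the corresponding word is the one we want. ∎

Lemmas 5 and 6 prove Theorem 3. Since Lemma 4 holds for every norm, Lemma 5 and Krat's theorem also recover the result of Duchin and Shapiro mentioned in the Introduction.

## 3. Abelian extensions of word hyperbolic groups.

As in [SS], we add enough generators from $A$ to absorb short relations of $H$. We then apply (2) directly, in place of a fellow-traveller argument. The use of minimal exponent vectors at the end follows Neumann and Shapiro [NS, Proposition 4.4].

*Proof of Theorem 2.* Let $\mathcal X$ generate $G$, and let $L$ be given by (2) for the resulting generators of $H$. Choose a generating set $\mathcal A$ of $A$ that is invariant under conjugation by $G$ and contains every nontrivial element of $A$ of $\mathcal X$-length at most $2L$. This is possible because $G$ has finite orbits on $A$. Put $\mathcal S=\mathcal X\cup\mathcal A$.

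A letter of $\mathcal A$ can be moved past any other letter if we replace it by a conjugate. So every element of $G$ has a geodesic word $au$, with $a$ a word in $\mathcal A$ and $u$ a word in $\mathcal X$.

Let $|g|=|g'|=n$ and $d_{\mathcal S}(g,g')\le2$, and take such geodesics $g=au$ and $g'=a'u'$. Write $g'=gqb$, with $q$ a word in $\mathcal X$, $b$ a word in $\mathcal A$, and $\ell(q)+\ell(b)\le2$. The word $w=uqu'^{-1}$ represents $1$ in $H$.

Suppose $\ell(w)>L$. By (2), some subword $v$ of length at most $L$ can be shortened by three letters in $H$. At most one letter of $\mathcal A$ makes up the difference in $G$, so $v$ can be shortened by two letters in $G$. Hence $v$ lies in neither of the geodesics $u$ and $u'^{-1}$. It is therefore a subword of $tqt'^{-1}$, where $t$ and $t'$ are terminal segments of $u$ and $u'$, possibly empty, with $\ell(t)+\ell(t')\le L$.

The elements $h=gt^{-1}$ and $h'=g't'^{-1}$ have lengths $n-\ell(t)$ and $n-\ell(t')$, and $h^{-1}h'=tqbt'^{-1}$. Moving $b$ to the end and shortening $v$ gives
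$$d_{\mathcal S}(h,h')\le\ell(t)+\ell(t').$$
By (1), we can go from $g$ to $h$ to $h'$ to $g'$ inside $B(n)$ in at most $2L$ steps.

Suppose instead that $\ell(w)\le L$. Then $a'=ac$, where $c=uqbu'^{-1}$ belongs to a fixed finite subset of $A$. For each $c$ in this subset, consider the pairs $(s,s')$ of words in $\mathcal A$ with $s'=sc$ in $A$. Counting letters turns them into a subset of $\mathbb N^{2\#\mathcal A}$, and by Dickson's lemma any such subset has finitely many minimal elements in the coordinatewise order.

After reordering letters we may therefore write $a=a_0s$ and $a'=a_0's'$, where $s'=sc$ and the lengths of $s$ and $s'$ are bounded independently of $n$. Then $a_0=a_0'$ in $A$. So the geodesics $a_0su$ and $a_0's'u'$ meet within a bounded distance of their ends. Going back along one and out along the other joins $g$ to $g'$ in $B(n)$ by a path of bounded length. ∎

*Proof of Theorem 1.* By the structure recalled in Section 1, Theorem 2 applies with $A=1$ to $S^3$, $S^2\times\mathbb R$ and $\mathbb H^3$. It applies with $A=\mathbb Z^3$ and $H$ finite to $E^3$. Since $\mathrm{Aut}(\mathbb Z)$ is finite, it applies with $A=\mathbb Z$ to $\mathbb H^2\times\mathbb R$ and $\widetilde{PSL_2\mathbb R}$. Theorem 3 covers Nil, and [CFGT] excludes Sol. ∎
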